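\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\ra{\rightarrow}
\def\al{\alpha}
\def\La{\Lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Elliptic fibrations over orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We show that every projective orbifold (in the sense of Campana) of dimension
at least two is the base of an elliptic fibration which is an orbifold morphism
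and induces an isomorphism between the fundamental groups of the underlying
varieties. This determines which orbifolds are cores of weakly special
varieties, and in which dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:introduction}

A smooth projective variety is {\em weakly special} if none of its finite
\'etale covers dominates a positive-dimensional variety of general type.
Given an orbifold $(B,\Delta)$ of general type, one can ask:
\begin{itemize}
\item is it the base of an elliptic fibration $X\ra B$ such that all \'etale
covers of $X$ come from $B$?
\item is it the core of a weakly special variety, and of what dimension?
\end{itemize}
This note answers both questions. The fibration exists for {\em every} orbifold
of dimension $n\ge 2$. A weakly special variety of dimension $d$ with a given
smooth core $(B,\Delta)$ of dimension $n$ exists exactly when $B$ is weakly
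special and $d\ge\max(3,n+1)$. Definitions and precise statements are in
Section~\ref{sect:gen}.

The first examples are the simply connected elliptic threefolds of Bogomolov
and Tschinkel \cite[Theorem 2.2]{BT}. There $B$ is the blowup of an elliptic
surface at the base points of a pencil, and $\Delta$ is supported on one smooth
member of that pencil. The variants in \cite{CP,CW,BJR,RTW,GRTW} also place the
multiple fibers over a fiber of a morphism to $\P^1$. Weakly special threefolds
with a one-dimensional core, all of whose multiplicities equal $2$, were found
by Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW}. Javanpeykar
\cite{J} obtained any prime multiplicity $p$ over a curve, with fibers of
dimension $pq-2$, where $q>p$ is another prime. Bartsch and Javanpeykar
\cite{BJ} realized all smooth orbifolds by {\em affine} morphisms whose general
fibers are tori, and raised the question of a projective analog.

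As in \cite{BT}, we pull back an elliptic surface with one multiple fiber, and
loops become contractible because of exceptional divisors. The new ingredient
is the pencil along which we pull back (Section~\ref{sect:pencils}). It is
built from a variant of Lang's normic forms \cite{lang}, which appear in
\cite{J} in another role, as equations of the fibers.

\section{Generalities}
\label{sect:gen}

We work over $\C$. A {\em fibration} is a surjective morphism
$\varphi:X\ra B$ of smooth projective varieties with connected fibers. It is
{\em elliptic} if its general fiber is a curve of genus one. For a prime divisor
$E\subset B$ let $n_E$ be the smallest multiplicity of a component of
$\varphi^*E$ dominating $E$, and put
$$
D(\varphi):=\sum_E(1-1/n_E)E.
$$

An {\em orbifold} is a pair $(B,\Delta)$, where $B$ is smooth and projective,
$$
\Delta=\sum_{j=1}^k(1-1/m_j)D_j,
$$
the $D_j$ are distinct prime divisors and the $m_j$ are positive integers.
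We write $D=\sum_j D_j$. The orbifold is {\em smooth} if $D$ has simple normal
crossings, and of {\em general type} if $\dim(B)>0$ and $K_B+\Delta$ is big.
A fibration $\varphi:X\ra B$ is an {\em orbifold morphism} to $(B,\Delta)$ if
every component of $\varphi^*D_j$, dominating $D_j$ or not, has multiplicity at
least $m_j$. This does not follow from $D(\varphi)=\Delta$, and it is the
property through which the geometry of $(B,\Delta)$ constrains $X$.

A fibration $\varphi$ is of {\em general type} if $(B',D(\varphi'))$ is of
general type for every fibration $\varphi':X'\ra B'$ obtained from $\varphi$ by
birational modifications $X'\ra X$ and $B'\ra B$. A variety is {\em special} if
no birational model of it has such a fibration. Campana proved that a variety
which is not special has, up to birational equivalence, a unique fibration of
general type whose (very) general fiber is special; he also proved that
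products of special varieties are special (see \cite{campana}). This fibration
is the {\em core}. We say that $X$ has core $(B,\Delta)$ if its core is a
morphism $\rho:X\ra B$ with $D(\rho)=\Delta$.

\begin{exam}
\label{exam:dim2}
Let $X$ be weakly special but not special. After blowing up, it has a core
$\rho:X\ra B$; put $\Delta=D(\rho)$. \'Etale covers of $B$ pull back to $X$, so
$B$ is weakly special. Hence $\Delta\neq 0$, $\rho$ is not birational, and
$\dim(X)>\dim(B)$.

Suppose that $X$ is a surface. The fibers of $\rho$ have genus $0$ or $1$, and
genus $0$ is impossible because $\rho$ has no section. In genus $1$ the smallest
multiplicity in a fiber divides the others, by Kodaira's classification. As in
\cite[Example 2.1]{BT}, take a finite cover $\tilde B\ra B$ ramified to order
$m_j$ over $D_j$ and nowhere else. It has genus at least $2$, and the
normalization of $X\times_B\tilde B$ is \'etale over $X$, a contradiction. Thus
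$$
\dim(X)\ge\max(3,\dim(B)+1).
$$
In particular, weakly special surfaces are special.
\end{exam}

\begin{theo}
\label{thm:main}
Let $(B,\Delta)$ be an orbifold of dimension $n\ge 2$ and let $\ell$ be a
positive integer with $\ell\ge m_j$ for all $j$. There is an elliptic fibration
$\varphi:X\ra B$, with $X$ smooth and projective, such that
\begin{itemize}
\item[(1)] $\varphi_*:\pi_1(X)\ra\pi_1(B)$ is an isomorphism;
\item[(2)] $D(\varphi)=\Delta$;
\item[(3)] the multiplicity of every component of $\varphi^*D_j$ is divisible
by $m_j$ or greater than $\ell$; in particular, $\varphi$ is an orbifold
morphism to $(B,\Delta)$.
\end{itemize}
If $B$ and the $D_j$ are defined over $\bar\Q$, then $X$ and $\varphi$ can be
defined over $\bar\Q$.
\end{theo}

Nothing is assumed about the singularities of $D$, the classes of its
components, or the fundamental group of its complement. The main theorem of
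\cite{BT} follows on taking any simply connected surface $B$ of Kodaira
dimension $1$, any smooth ample curve $D$ and any multiplicity $m_1\ge 2$.
By Example~\ref{exam:dim2}, Theorem~\ref{thm:main} fails for $n=1$.
The restrictions found in that example turn out to be the only ones:

\begin{theo}
\label{thm:core}
A smooth orbifold $(B,\Delta)$ of general type and dimension $n$ is the core of
a weakly special variety $X$ of dimension $d$ if and only if
\begin{itemize}
\item $B$ is weakly special, and
\item $d\ge\max(3,n+1)$.
\end{itemize}
In that case $X\ra B$ can be chosen to be an orbifold morphism to $(B,\Delta)$
inducing an isomorphism $\pi_1(X)\simeq\pi_1(B)$.
\end{theo}

\section{Halphen surfaces}
\label{sect:halphen}

The surfaces below are classical. They take the place of the logarithmic
transforms of \cite[Section 3]{BT}. For the general facts on elliptic surfaces
see \cite{BHPV}, Chapter V.

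\begin{prop}
\label{prop:halphen}
For every $M\ge 2$ there is an elliptic surface $\eta:\cE\ra\P^1$, defined over
$\bar\Q$, such that
\begin{itemize}
\item $\eta^*(0)=ME_0$, with $E_0$ a smooth curve;
\item every other fiber has a component of multiplicity one;
\item $\cE\setminus E_0$ is simply connected.
\end{itemize}
\end{prop}

\begin{proof}
Take a smooth plane cubic $C$ over $\bar\Q$ and distinct points
$q_1,\dots,q_9\in C(\bar\Q)$ such that $\cN=\cO_C(3)(-\sum q_i)$ has order
exactly $M$. Let $\cE$ be the blowup of $\P^2$ at these points and $E_0$ the
strict transform of $C$. Then $K_\cE=-E_0$, and $E_0$ has normal bundle $\cN$.
For $0<i<M$ the bundle $\cN^i$ has no cohomology. The sequences
$$
0\ra\cO_\cE((i-1)E_0)\ra\cO_\cE(iE_0)\ra\cN^i\ra 0
$$
therefore show that $H^0(\cE,ME_0)$ has dimension $2$ and surjects onto
$H^0(E_0,\cN^M)=\C$. So $|ME_0|$ is a free pencil. It defines $\eta$, with
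$\eta^*(0)=ME_0$. The fibers are connected, since a Stein factorization of
degree $\delta$ gives $h^0(ME_0)=\delta+1$. By adjunction, $\eta$ is elliptic
and relatively minimal.

If $\nu_i$ are the multiplicities of the multiple fibers, the canonical bundle
formula gives $-1+\sum(1-1/\nu_i)=-1/M$. Thus no other fiber is multiple, and
each has a reduced component by Kodaira's classification.

The group $\pi_1(\P^2\setminus C)=\Z/3$ surjects onto
$\pi_1(\cE\setminus E_0)$. It is generated by the boundary of a small disc
transverse to $C$ at $q_1$. The strict transform of this disc misses $E_0$, so
the generator has trivial image (compare \cite[Lemma 4.1]{BT}).
\end{proof}

\section{Pencils}
\label{sect:pencils}

Let $(B,\Delta)$ and $\ell$ be as in Theorem~\ref{thm:main}. Since $m_j=1$ is
allowed, we may assume that $k\ge 1$. Let $x_j\in H^0(B,D_j)$ be an equation of
$D_j$ and put $x=x_1\cdots x_k$. Line bundles are written additively.

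By a {\em valuation} we mean a valuation $v:\C(B)^*\ra\Z$ which is trivial on
$\C^*$; it need not be surjective. For a section $s$ of a line bundle, $v(s)$
is computed in a local trivialization at the center of $v$. Thus $v(s)\ge 0$,
with equality exactly when $s$ does not vanish at the center. An {\em arc} is a
holomorphic germ $\gamma:(\C,0)\ra B$, and $\ord_\gamma(s)$ is the order of
$\gamma^*s$ at $0$.

\begin{prop}
\label{prop:pencil}
There are an integer $M\ge 2$, divisible by all $m_j$, and a nonconstant
function $f\in\C(B)$ with the following properties.
\begin{itemize}
\item[(a)] We have $\ord_{D_j}(f)=2M-M/m_j$. Every other zero of $f$ has order
divisible by $M$.
\item[(b)] If a valuation $v$ satisfies $0<v(x_j)\le\ell$ and
$m_j\nmid v(x_j)$ for some $j$, then $v(f)>0$ and $M\nmid v(f)$.
\item[(c)] For every $j$ and every dense Zariski open $B^\circ\subset B$ there
is an arc $\gamma$ such that $\gamma(0)\in D_j$ is a smooth point of $D$,
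$\gamma(t)\in B^\circ$ for $t\neq 0$, and $\ord_\gamma(x_j)$, $\ord_\gamma(f)$
are finite with
$$
\ord_\gamma(x_j)\equiv 1 \pmod{m_j},\qquad \ord_\gamma(f)\equiv 0\pmod M.
$$
\end{itemize}
If $B$ and the $D_j$ are defined over $\bar\Q$, one can take $f\in\bar\Q(B)$.
\end{prop}

Property (b) prevents the arcs in question from following the polar divisor of
$f$, so that divisor has to meet $D$ with high contact everywhere. The arcs in
(c) have high contact with $D$ and escape this restriction. We start with a
general position statement.

\begin{lemm}
\label{lemm:general}
Let $\La_1,\dots,\La_r$ be nonzero vector spaces of sections of line bundles on
$B$, and let $s_\al\in\La_\al$ be general. Then for every valuation $v$ there
are at most $n$ indices $\al$ with
$v(s_\al)>\min_{s\in\La_\al}v(s)$.
\end{lemm}

\begin{proof}
Pass to a smooth projective model $B'\ra B$ on which every $\La_\al$ is the sum
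of a fixed divisor and a free linear system. The inequality says that the
center of $v$ on $B'$ lies on the moving part of $\dv(s_\al)$. A general member
of a free system contains none of finitely many given subvarieties, so any
$n+1$ of these moving parts have empty intersection.
\end{proof}

Let $m$ be the least common multiple of the $m_j$, and put
$$
r=(k+1)n+1,\qquad R=(r+1)(n+1).
$$
Divide $\{0,\dots,R-1\}$ into the blocks
$$
I_\al=\{\al(n+1),\dots,\al(n+1)+n\},\qquad 0\le\al\le r.
$$
We fix the following data, in this order.
\begin{itemize}
\item A very ample $A$ such that $m(A+D)-\sum_j(m/m_j)D_j$ is very ample, and a
section $y'$ of the latter bundle which vanishes identically on no $D_j$. Put
$$
y=y'\prod_jx_j^{m/m_j},\qquad
Z_j=D_j\cap\Big(\{y'=0\}\cup\bigcup_{j'\neq j}D_{j'}\Big)\subsetneq D_j.
$$
\item A line bundle $H$, so ample that $A-D+kH$ and all $H\pm iD_j$ with
$0\le i\le R$ are very ample, and that for each $j$ some section of $H$
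vanishes on $Z_j$ but not on all of $D_j$. Put $L=A+D+kH$.
\item Distinct primes $p_j=2N_j+1$, for $1\le j\le k$, with $m\mid N_j$ and
$N_j>R\ell$. They exist by Dirichlet's theorem. Put
$$
P=p_1\cdots p_k,\qquad M=mP.
$$
\end{itemize}
Note that $P\equiv 1\pmod m$, and that $M/p_j$ is divisible by $m$ and prime
to $p_j$.

A {\em form of type $(j,\al)$} is an expression
\begin{equation}
\label{eqn:form}
F=\sum_{i\in I_\al}x_j^i\,a_i^{N_j}\,b_i^{N_j+1}+x_j^R\,c,
\end{equation}
where
$$
a_i\in H^0(H+iD_j),\quad b_i\in H^0(H-iD_j),\quad c\in H^0(p_jH-RD_j),
$$
and the $n+1$ products $a_ib_i$ have no common zero. The last condition holds
as soon as one product is nonzero and the other $a_i,b_i$ are general. Since
$$
iD_j+N_j(H+iD_j)+(N_j+1)(H-iD_j)=p_jH,
$$
$F$ is a section of $p_jH$.

\begin{lemm}
\label{lemm:form}
Let $F$ be a form of type $(j,\al)$ and $v$ a valuation with
$0<v(x_j)\le\ell$. Then $v(F)=i\,v(x_j)$, where $i$ is the smallest index in
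$I_\al$ with $v(a_ib_i)=0$.
\end{lemm}

\begin{proof}
The term of index $i$ has value $i\,v(x_j)<R\ell$. The earlier terms have value
at least $N_j>R\ell$. The later terms, including $x_j^Rc$, have value at least
$(i+1)v(x_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
We will choose forms $F_{j\al}$ of type $(j,\al)$ and nonzero sections
$h_\al\in H^0(A)$, $g\in H^0(L-2D)$, and put
$$
\sigma_0=y^P\prod_{j=1}^kF_{j0}^{M/p_j},\qquad
\sigma_\al=(xh_\al)^M\prod_{j=1}^kF_{j\al}^{M/p_j}\quad(1\le\al\le r),
$$
$$
\sigma=\sigma_0+\sigma_1+\dots+\sigma_r,\qquad
f=\frac{(x^2g)^M}{\sigma}.
$$
The numerator and all $\sigma_\al$ are sections of $ML$.

One observation applies to any such choice. Let $v$ be a valuation with
$0<e:=v(x_j)\le\ell$. By Lemma~\ref{lemm:form} we have $v(F_{j\al})=i_\al e$
with $i_\al\in I_\al$. All factors of $\sigma_\al$ other than $F_{j\al}$ occur
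with exponents divisible by $p_j$, so
\begin{equation}
\label{eqn:cong}
v(\sigma_\al)\equiv (M/p_j)\,i_\al e\pmod{p_j}.
\end{equation}
The integers $i_\al e$ are distinct and lie in $[0,p_j)$. Therefore
\begin{equation}
\label{eqn:distinct}
\text{the values } v(\sigma_\al)\text{ are pairwise distinct}.
\end{equation}

\smallskip
\noindent
{\em Choices for $\al\ge 1$.}
For each $j$ and each $\al\ge 1$ fix $a_i,b_i$ as in \eqref{eqn:form}. Let
$\La_{j\al}$ be spanned by the sum over $I_\al$ in \eqref{eqn:form} and by
$x_j^RH^0(p_jH-RD_j)$. A general element of $\La_{j\al}$ is, after rescaling, a
form of type $(j,\al)$. Choose the $F_{j\al}\in\La_{j\al}$ and the $h_\al$ to
be general.

Since $p_jH-RD_j$ is very ample, the minimum of any valuation $v$ on
$\La_{j\al}$ is at most $Rv(x_j)$. Apply Lemma~\ref{lemm:general} to the family
$(h_\al)$ and to each of the $k$ families $(F_{j\al})_\al$. As $r>(k+1)n$,
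for every $v$ there is an $\al\ge 1$ with $v(h_\al)=0$ and
$v(F_{j\al})\le Rv(x_j)$ for all $j$. Using $R<p_j$, we get
\begin{equation}
\label{eqn:small}
\min_{\al\ge 1}v(\sigma_\al)\le Mv(x)+\sum_j\frac{MR}{p_j}\,v(x_j)<2Mv(x)
\quad\text{if } v(x)>0.
\end{equation}

Put $\tau=\sigma_1+\dots+\sigma_r$ and $\mu_j=\ord_{D_j}(\tau)$. For $\al\ge 1$
the integers $\ord_{D_j}(\sigma_\al)$ are divisible by $m$, greater than $M$,
and distinct by \eqref{eqn:distinct}. Hence $\tau\neq 0$ and
\begin{equation}
\label{eqn:mu}
m\mid\mu_j,\qquad \mu_j>M.
\end{equation}

\smallskip
\noindent
{\em Choices for $\al=0$.}
For each $j$ we choose the coefficients of $F_{j0}$ as follows. Let
$a_0\in H^0(H)$ vanish on $Z_j$ but not on all of $D_j$, and let
$b_0\in H^0(H)$ be general. Since $\dim(D_j)\ge 1$, Bertini's theorem gives a
point $z_j\in D_j$ such that
\begin{itemize}
\item $D$ is smooth at $z_j$, and $x_j,b_0$ are part of a system of local
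coordinates centered at $z_j$;
\item $a_0(z_j)\neq 0$, and $D_j$ is the only component of $\dv(\tau)$ through
$z_j$.
\end{itemize}
This is where $n\ge 2$ is needed. Take $a_i,b_i$ general for $1\le i\le n$; in
particular $(a_1b_1)(z_j)\neq 0$. Take $c$ general, so that $F_{j0}$ does not
vanish identically on any $D_{j'}$ with $j'\neq j$. It does not vanish
identically on $D_j$ either, because $a_0b_0$ does not.

Now $\sigma$ is defined, and it is nonzero by \eqref{eqn:distinct}. Finally,
let $g$ be a general section of the very ample bundle $L-2D$. Then
$g(z_j)\neq 0$ for all $j$, and $\dv(g)$ has no component in common with
$D+\dv(\sigma)$. All choices can be made over $\bar\Q$ when $B$ and the $D_j$
are defined over $\bar\Q$.

\smallskip
\noindent
{\em Property} (a).
We have $\ord_{D_j}(\sigma_0)=P\ord_{D_j}(y)=M/m_j<\mu_j$. Hence
$\ord_{D_j}(f)=2M-M/m_j>0$, and $f$ is nonconstant. Any other zero of $f$ is a
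component of $\dv(g)$ and not of $\dv(\sigma)$, so its order is divisible
by $M$.

\smallskip
\noindent
{\em Property} (b).
Let $e=v(x_j)$, with $0<e\le\ell$ and $m_j\nmid e$. By \eqref{eqn:distinct},
$v(\sigma)=v(\sigma_\al)$ for the index $\al$ at which the minimum is attained.
By \eqref{eqn:small},
$$
v(f)\ge 2Mv(x)-v(\sigma)>0.
$$
Since $v(f)\equiv-v(\sigma_\al)\pmod M$, it remains to show that
$M\nmid v(\sigma_\al)$. If $i_\al\neq 0$, then $p_j\nmid v(\sigma_\al)$ by
\eqref{eqn:cong}. If $i_\al=0$, then $\al=0$ and the coefficient $a_0$ of
$F_{j0}$ does not vanish at the center of $v$. The center is thus contained in
$D_j$ but not in $Z_j$, which gives $v(y)=em/m_j$. Hence
$$
v(\sigma_0)\equiv Pv(y)\equiv em/m_j\not\equiv 0\pmod m.
$$

\smallskip
\noindent
{\em Property} (c).
Near $z_j$ we have
$$
F_{j0}=u\,b_0^{N_j+1}+u'x_j
$$
with units $u,u'$. By the implicit function theorem, $\{F_{j0}=0\}$ contains an
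arc through $z_j$ along which $b_0$ has order $1$ and $x_j$ has order $N_j+1$.
Let $\gamma$ be its composition with $t\mapsto t^P$. Then
$$
e:=\ord_\gamma(x_j)=P(N_j+1)\equiv 1\pmod m.
$$
The section $\sigma_0$ vanishes identically along $\gamma$, so
$\ord_\gamma(\sigma)=\ord_\gamma(\tau)=\mu_je$. By \eqref{eqn:mu} this is
divisible by $mP=M$, and so is $\ord_\gamma(f)=2Me-\mu_je$.

The orders of $x_j$, $x^2g$ and $\sigma$ along $\gamma$ are finite, so they are
unchanged if we modify $\gamma$ in sufficiently high order. After such a
modification $\gamma$ is not contained in $B\setminus B^\circ$.
\end{proof}

\section{Construction}
\label{sect:const}

The variety $X$ is defined by the diagram
$$
\xymatrix{
X\ar[r]^{\psi}\ar[d]_{\varphi} & \cE\ar[d]^{\eta}\\
B\ar@{-->}[r]_{f} & \P^1
}
$$
whose ingredients are as follows.
\begin{itemize}
\item $M$ and $f$ are given by Proposition~\ref{prop:pencil}, and
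$B^\circ\subset B$ is the dense open set on which $f$ is a smooth morphism
to $\P^1$.
\item $\Omega\subset\P^1\setminus\{0\}$ is a small round disc over which $f$
has a holomorphic section $s:\Omega\ra B^\circ\setminus D$.
\item $\eta$ is the fibration of Proposition~\ref{prop:halphen}, composed with
an affine transformation of $\P^1\setminus\{0\}\simeq\C$, defined over
$\bar\Q$, which moves all nonzero critical values into $\Omega$.
\item $Y$ is the closure of $Y^\circ=B^\circ\times_{\P^1}\cE$ in $B\times\cE$,
and $X\ra Y$ is a projective resolution which is an isomorphism over $Y^\circ$.
\end{itemize}
Here $Y^\circ$ is smooth, being smooth over $\cE$. It is irreducible, being
flat over $B^\circ$ with irreducible general fiber. Thus $\varphi$ is an
elliptic fibration, and it is defined over $\bar\Q$ if $B$ and $f$ are. Since
$f\circ\varphi=\eta\circ\psi$,
\begin{equation}
\label{eqn:zero}
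\text{the divisor of zeros of } f\circ\varphi \text{ is } M\psi^*E_0.
\end{equation}

\begin{lemm}
\label{lemm:lift}
Let $\gamma$ be an arc with $\gamma(t)\in B^\circ$ for $t\neq 0$ and with
$\ord_\gamma(f)$ finite. If $\ord_\gamma(f)\le 0$ or $M\mid\ord_\gamma(f)$,
then $\gamma$ lifts to $X$.
\end{lemm}

\begin{proof}
First, $f\circ\gamma$ extends to an arc in $\P^1$ which lifts to $\cE$. If its
value at $t=0$ is not $0$, use a local section of $\eta$ through a reduced
component of the fiber. Otherwise $f\circ\gamma$ has an $M$-th root, and we use
a disc transverse to $E_0$, on which $\eta$ is $w\mapsto w^M$. We obtain an arc
in $Y$ which lies in $Y^\circ$ for $t\neq 0$. It lifts to $X$ by the valuative
criterion of properness.
\end{proof}

We also need a lemma of Nori \cite[Lemma 1.5]{nori}.

\begin{lemm}
\label{lemm:nori}
Let $V\ra W$ be a dominant morphism of smooth connected varieties with
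connected general fiber $F$. Assume that, outside a subset of codimension at
least two in $W$, every fiber contains a point at which the morphism is smooth.
Then $\pi_1(F)\ra\pi_1(V)\ra\pi_1(W)\ra 1$ is exact.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (3). Let $G$ be a component of $\varphi^*D_j$ of multiplicity
$e$, and let $v$ be the restriction of $\ord_G$ to $\C(B)$. Then $v(x_j)=e$. If
$e\le\ell$ and $m_j\nmid e$, Proposition~\ref{prop:pencil}(b) says that
$f\circ\varphi$ vanishes along $G$ to an order not divisible by $M$. This
contradicts \eqref{eqn:zero}.

For (2), let $E\subset B$ be a prime divisor. Put $\delta=m_j$ if $E=D_j$, and
$\delta=1$ otherwise. Take an arc transverse to $E$ at a general point and
compose it with $t\mapsto t^\delta$. Along the resulting arc $f$ has order
$\delta\ord_E(f)$, which is nonpositive or divisible by $M$, by
Proposition~\ref{prop:pencil}(a). So the arc lifts to $X$. The lift meets
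$\varphi^*E$ with multiplicity $\delta$. As the point of $E$ is general, it
meets only components dominating $E$. Hence $n_E\le\delta$, and equality
follows from (3).

For (1), put $U=B\setminus D$ and $X_U=\varphi^{-1}(U)$. By (2), every prime
divisor of $U$ is dominated by a component of multiplicity one, and $\varphi$
is smooth at a general point of this component. Thus Lemma~\ref{lemm:nori}
applies to $X_U\ra U$. Since $\Omega$ contains all nonzero critical values of
$\eta$, the inclusion $\eta^{-1}(\Omega)\subset\cE\setminus E_0$ is a homotopy
equivalence, and $\eta^{-1}(\Omega)$ is simply connected. The map
$$
\eta^{-1}(\Omega)\ra Y^\circ\cap X_U,\qquad w\mapsto(s(\eta(w)),w)
$$
is an embedding whose image contains smooth fibers of $\varphi$. So the
fundamental group of a smooth fiber has trivial image in $\pi_1(X_U)$, and
$\pi_1(X_U)\simeq\pi_1(U)$.

We obtain surjections
$$
\pi_1(U)\stackrel{\theta}{\longrightarrow}\pi_1(X)
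\stackrel{\varphi_*}{\longrightarrow}\pi_1(B).
$$
The kernel of their composition is normally generated by small loops
$\lambda_j$ around the $D_j$, so it suffices to show that
$\theta(\lambda_j)=1$. Consider an arc which meets $D_j$ with multiplicity $e$
at a smooth point of $D$. The image of a small circle around $0$ is conjugate
to $\lambda_j^e$ in $\pi_1(U)$. If the arc lifts to $X$, the lifted circle
bounds a disc, and $\theta(\lambda_j)^e=1$. In the proof of (2) we lifted such
an arc with $e=m_j$. Proposition~\ref{prop:pencil}(c) and Lemma~\ref{lemm:lift}
provide one with $e\equiv 1\pmod{m_j}$. Therefore $\theta(\lambda_j)=1$.
\end{proof}

\begin{rema}
One cannot take $\ell=\infty$, nor ask that $\varphi$ be equidimensional. Let
$D\subset\P^2$ be a smooth octic and $\Delta=\frac12D$. If all multiplicities
in $\varphi^*D$ were even, the double plane branched along $D$ would induce a
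connected \'etale double cover of $X$. For an elliptic fibration with
$D(\varphi)=\Delta$ the components dominating $D$ do have even multiplicity. So
(1) forces a divisor of odd multiplicity which is contracted to a point of $D$.
\end{rema}

\begin{rema}
Let $Z\subset B$ be a closed subset containing no $D_j$. If the points $z_j$
and the disc $s(\Omega)$ are chosen outside $Z$, the same proof gives
$\pi_1(\varphi^{-1}(B\setminus Z))\simeq\pi_1(B\setminus Z)$. Thus the theorem
also holds over a smooth quasi-projective base, with $\varphi$ projective.
\end{rema}

\section{Cores}
\label{sect:cores}

The next two lemmas are of a standard kind (compare \cite{campana} and
\cite[Theorem 2.3]{BCJW}). We include proofs of the versions we need.

\begin{lemm}
\label{lemm:gt}
Let $(B,\Delta)$ be a smooth orbifold of general type. Every fibration
$\rho:X\ra B$ which is an orbifold morphism to $(B,\Delta)$ is of general type.
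\end{lemm}

\begin{proof}
Let $\rho':X'\ra B'$ be a modification of $\rho$, with $\beta:B'\ra B$. For a
prime divisor $E\subset B'$ write $a(E,\Delta)$ for its log discrepancy with
respect to $(B,\Delta)$, and $n_E$ for its multiplicity with respect to
$\rho'$. The coefficient of $E$ in
$$
K_{B'}+D(\rho')-\beta^*(K_B+\Delta)
$$
is $a(E,\Delta)-1/n_E$, and it suffices to show that this is nonnegative.

If $\beta(E)\not\subset D$, then $a(E,\Delta)=a(E,0)\ge 1$. Otherwise
$\ord_E(x_j)>0$ for some $j$. Some prime divisor of $X'$ has multiplicity
$n_E\ord_E(x_j)$ in the pullback of $\rho^*D_j$. The components of $\rho^*D_j$
are Cartier and have multiplicity at least $m_j$, so $n_E\ord_E(x_j)\ge m_j$.
Since $D$ has simple normal crossings, $a(E,D)\ge 0$, and
\[
a(E,\Delta)=a(E,D)+\sum_{i}\frac{\ord_E(x_i)}{m_i}\ge\frac1{n_E}.\qedhere
\]
\end{proof}

\begin{lemm}
\label{lemm:ws}
Let $X\ra B$ be a fibration whose general fiber $F$ is a curve of genus one or
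a projective space. If $\pi_1(F)\ra\pi_1(X)\ra\pi_1(B)\ra 1$ is exact and $B$
is weakly special, then $X$ is weakly special.
\end{lemm}

\begin{proof}
By exactness, a connected finite \'etale cover $\tilde X$ of $X$ is fibered
over a finite \'etale cover $\tilde B$ of $B$, with fibers of the same kind.
A variety of general type is not covered by rational or elliptic curves. So a
dominant rational map from $\tilde X$ to such a variety contracts the general
fiber and factors through $\tilde B$. Its target is then a point.
\end{proof}

With fibers of dimension two we can include the case of curves and prescribe
more than the smallest multiplicities. Recall that a {\em numerical semigroup}
is a submonoid of $\Z_{\ge 0}$ with finite complement.

\begin{theo}
\label{thm:semigroup}
Let $B$ be a smooth projective variety of dimension $n\ge 1$, let
$D_1,\dots,D_k$ be distinct prime divisors, and let $\Sigma_1,\dots,\Sigma_k$
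be numerical semigroups. There is a fibration $\rho:X\ra B$, whose general
fiber is a special surface, such that
\begin{itemize}
\item $\pi_1(X)\simeq\pi_1(B)$, and $X$ is weakly special if $B$ is;
\item the multiplicities of all components of $\rho^*D_j$ lie in $\Sigma_j$,
and those of the components dominating $D_j$ generate $\Sigma_j$;
\item $n_E=1$ for every other prime divisor $E\subset B$.
\end{itemize}
\end{theo}

\begin{proof}
Fix a finite set of positive generators of each $\Sigma_j$, and an $\ell\ge 2$
such that every $\Sigma_j$ contains all integers $\ge\ell$. Let $t$ be an
equation of $B\times\{0\}$ in $B\times\P^1$. For a generator $e$ of $\Sigma_j$,
the blowup of the ideal $(x_j,t^e)$ has an exceptional divisor $E_{je}$ which
dominates $D_j$ and along which $x_j$ has order $e$; over the smooth locus of
$D_j$ it is $\{t=0\}$ in the chart $x_j=t^ex'$. Let $B'$ be a smooth projective
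model dominating all these blowups and equal to $B\times\P^1$ over
$B\setminus D$. Denote the projection by $q:B'\ra B$.

Let $\Delta'$ assign multiplicity $\ell$ to every component of $q^*D$ other
than the $E_{je}$. Apply Theorem~\ref{thm:main} to $(B',\Delta')$ to get
$\varphi:X\ra B'$, and put $\rho=q\circ\varphi$. We have
$\pi_1(X)\simeq\pi_1(B')\simeq\pi_1(B)$, and Lemma~\ref{lemm:ws}, applied to $q$
and to $\varphi$, completes the first claim.

The multiplicity of a prime divisor $G\subset X$ in $\rho^*D_j$ is
$$
\sum_{E'}\ord_{E'}(q^*D_j)\,\ord_G(\varphi^*E'),
$$
where $E'$ runs over the components of $q^*D_j$. The term with $E'=E_{je}$ is a
multiple of $e$. Every other term is $0$ or at least $\ell$. So the sum lies in
$\Sigma_j$. Since $D(\varphi)=\Delta'$, the divisor $\varphi^*E_{je}$ has a
component of multiplicity one dominating $E_{je}$, and this component has
multiplicity $e$ in $\rho^*D_j$. The same argument, applied to the strict
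transform of $E\times\P^1$, gives the third claim.

Finally, outside $q^{-1}(D)$ and a subset of codimension at least two in $B'$,
every fiber of $\varphi$ contains a point at which $\varphi$ is smooth.
A general fiber of $q$ avoids both sets. So a general fiber of $\rho$ is an
elliptic surface over $\P^1$ to which Lemma~\ref{lemm:nori} applies. It is
weakly special by Lemma~\ref{lemm:ws}, hence special by
Example~\ref{exam:dim2}.
\end{proof}

For $\Sigma_j=\{0,m_j,m_j+1,\dots\}$ we get an orbifold morphism with
$D(\rho)=\Delta$ and no divisible fibers in codimension one. This is a
projective counterpart of the affine fibrations of \cite{BJ}. The dimension of
the special fibers cannot be lowered: for fibers of genus at most one the
semigroups have a single generator.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The two conditions are necessary by Example~\ref{exam:dim2}. Assume that they
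hold. If $n\ge 2$, let $X_0\ra B$ be given by Theorem~\ref{thm:main}. If $n=1$,
let it be given by Theorem~\ref{thm:semigroup}, with
$\Sigma_j=\{0,m_j,m_j+1,\dots\}$. In both cases $X_0$ is weakly special (by
Lemma~\ref{lemm:ws} in the first case) and has dimension $d_0=\max(3,n+1)$.

Put $X=X_0\times\P^{d-d_0}$. It is weakly special by Lemma~\ref{lemm:ws}, and
$\pi_1(X)\simeq\pi_1(B)$. The fibration $\rho:X\ra B$ is an orbifold morphism
with $D(\rho)=\Delta$, so it is of general type by Lemma~\ref{lemm:gt}. Its
general fiber is special. Hence it is the core.
\end{proof}

\section{Hyperbolicity}
\label{sect:hyp}

In \cite{CP,CW,BJR,RTW,GRTW} the orbifold base is dictated by the construction,
and its hyperbolicity properties take substantial work. Now we may choose the
base, and arguments known for orbifold curves (see \cite{campana2,CW}) give
statements without an exceptional set, in every dimension.

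\begin{coro}
\label{coro:hyp}
For every $n\ge 2$ there are a number field $K_0$, a simply connected weakly
special variety $X$ of dimension $n+1$ over $K_0$, and an elliptic fibration
$\varphi=(\rho_1,\dots,\rho_n):X\ra(\P^1)^n$ such that
\begin{itemize}
\item points in different fibers of $\varphi$ have positive Kobayashi
pseudodistance; in particular, every entire curve lies in a fiber;
\item $\deg(\rho_i\circ h)\le\max(0,8g(C)-8)$ for every morphism $h:C\ra X$
from a smooth projective curve;
\item $\varphi(X(K))$ is finite for every number field $K\supset K_0$ over
which the $abc$ conjecture holds.
\end{itemize}
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to the product of $n$ copies of the orbifold
$(\P^1,\frac34([0]+[1]+[\infty]))$. Then $X$ is simply connected, and weakly
special by Lemma~\ref{lemm:ws}. All components of the fibers of $\rho_i$ over
$0,1,\infty$ have multiplicity at least $4$. So if $h$ is a holomorphic map
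from a Riemann surface to $X$, then $\rho_i\circ h$ is constant or takes these
three values only with multiplicity at least $4$.

Give $\P^1$ the hyperbolic metric with cone angles $\pi/2$ at $0,1,\infty$. For
$h$ defined on the disc, with $\rho_i\circ h$ nonconstant, the pullback of this
metric is continuous, and it is smooth of curvature $-1$ where it is nonzero.
By the Ahlfors--Schwarz lemma, $\rho_i\circ h$ does not increase distances.
This gives the first claim. If $\rho_i\circ h$ has degree $\delta>0$ on $C$,
the Riemann--Hurwitz formula gives
$$
2g(C)-2\ge-2\delta+3(\delta-\delta/4)=\delta/4,
$$
which is the second.

For the third, spread out $X$, the $\rho_i$ and the decompositions of the
multiple fibers over a ring of $S$-integers of $K$. Let $u\in\rho_i(X(K))$ with
$u\neq 0,1,\infty$. At each prime outside $S$, the point $u$ meets each of
$0,1,\infty$ with multiplicity $0$ or at least $4$. So the logarithmic radical
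of $(u:1-u:1)$ is at most $\frac34\mathrm{ht}(u)+O(1)$, where $\mathrm{ht}$ is
the logarithmic height. The $abc$ inequality then bounds $\mathrm{ht}(u)$.
\end{proof}

\begin{rema}
That $abc$ rules out potential density on some weakly special threefolds was
first shown in \cite{BCJW}, using one-dimensional cores. It is noted there that
$abc$ does not seem to suffice for the earlier examples with two-dimensional
cores. In \cite[Section 5]{H10} the $abc$ conjecture over all number fields is
derived from a recently announced theorem. We do not rely on this, and we keep
$abc$ as a hypothesis in the last claim of Corollary~\ref{coro:hyp}. All other
results of this note are unconditional.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BHPV}
{\scshape W.~Barth, K.~Hulek, C.~Peters \& A.~Van de Ven} --
\emph{Compact complex surfaces}, second ed., Springer-Verlag, Berlin, 2004.

\bibitem{BCJW}
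{\scshape F.~Bartsch, F.~Campana, A.~Javanpeykar \& O.~Wittenberg} --
``The Weakly Special Conjecture contradicts orbifold Mordell, and hence the abc
conjecture'', \emph{J. Eur. Math. Soc.} (2026), {\tt arXiv:2410.06643}.

\bibitem{BJ}
{\scshape F.~Bartsch \& A.~Javanpeykar} --
``Weakly special varieties, Campana stacks, and remarks on orbifold Mordell'',
{\tt arXiv:2603.28745}, 2026.

\bibitem{BJR}
{\scshape F.~Bartsch, A.~Javanpeykar \& E.~Rousseau} --
``Weakly-special threefolds and non-density of rational points'',
{\tt arXiv:2310.09065}, 2023.

\bibitem{BT}
{\scshape F.~Bogomolov \& Y.~Tschinkel} --
``Special elliptic fibrations'', in \emph{The Fano Conference}, Univ. Torino,
Turin, 2004, p.~223--234, {\tt arXiv:math/0303044}.

\bibitem{campana}
{\scshape F.~Campana} --
``Orbifolds, special varieties and classification theory'',
\emph{Ann. Inst. Fourier} \textbf{54} (2004), p.~499--630.

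\bibitem{campana2}
{\scshape F.~Campana} --
``Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et
arithm\'etiques'', \emph{Manuscripta Math.} \textbf{117} (2005), p.~429--461.

\bibitem{CP}
{\scshape F.~Campana \& M.~P\u{a}un} --
``Vari\'et\'es faiblement sp\'eciales \`a courbes enti\`eres
d\'eg\'en\'er\'ees'', \emph{Compos. Math.} \textbf{143} (2007), p.~95--111.

\bibitem{CW}
{\scshape F.~Campana \& J.~Winkelmann} --
``A Brody theorem for orbifolds'', \emph{Manuscripta Math.} \textbf{128}
(2009), p.~195--212.

\bibitem{GRTW}
{\scshape C.~Gasbarri, E.~Rousseau, A.~Turchet \& J.~T.-Y.~Wang} --
``Simply connectedness and hyperbolicity'', {\tt arXiv:2308.13240}, 2023.

\bibitem{J}
{\scshape A.~Javanpeykar} --
``Calabi--Yau fibrations and orbifold Mordell'', {\tt arXiv:2611.27727}, 2026.

\bibitem{lang}
{\scshape S.~Lang} --
``On quasi algebraic closure'', \emph{Ann. of Math. (2)} \textbf{55} (1952),
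p.~373--390.

\bibitem{nori}
{\scshape M.~V.~Nori} --
``Zariski's conjecture and related problems'',
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{16} (1983), p.~305--344.

\bibitem{RTW}
{\scshape E.~Rousseau, A.~Turchet \& J.~T.-Y.~Wang} --
``Nonspecial varieties and generalised Lang--Vojta conjectures'',
\emph{Forum Math. Sigma} \textbf{9} (2021), e11.

\bibitem{H10}
``Hilbert's tenth problem over number fields'', preprint,
{\tt arXiv:2612.08971}, 2026.

\end{thebibliography}

\end{document}
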